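\documentclass{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sa}{\mathbb{S}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\set}[2]{\left\{{#1}\mid{#2}\right\}}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{rem}[thm]{\sc Remark}

\title{The homology of path spaces and Floer homology via penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a new proof of the theorem of Abbondandolo, Portaluri and Schwarz which
identifies the Floer complex of a cotangent bundle with conormal boundary
conditions with the Morse complex of the Lagrangian action functional, over the
integers and with the action filtrations. The isomorphism is assembled from
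ordinary continuation maps, so no boundary value problem on half-strips has to be
studied.
\end{abstract}

\section*{Introduction}

Let $M$ be a closed manifold, let $Q$ be a closed submanifold of $M\times M$, and
let $L$ be an electro-magnetic Lagrangian on $TM$, with Fenchel dual $H$. When the
action functional $\Sa_L$ is a Morse function on the space of paths with end-points
in $Q$, these data determine two chain complexes. One is the {\em Morse complex} of
$\Sa_L$. The other is the {\em Floer complex}, generated by the orbits $x$ of $H$
for which $(x(0),-x(1))$ lies in the conormal bundle $N^*Q$. Abbondandolo, Portaluri
and Schwarz \cite{aps08} proved that there is a chain isomorphism between them which
is triangular with respect to the action. Consequently, Floer homology is the
singular homology of the path space. The purpose of this paper is to give a simpler
proof of their theorem.

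The proof in \cite{aps08} counts Floer half-strips whose left side projects to a
path in an unstable manifold of $\Sa_L$. This boundary value problem is of a
different type from the one which defines Floer homology. Its domain has corners, at
which the boundary condition jumps, and its boundary data are only of class
$W^{1,2}$. It needs its own Fredholm theory and index formula, its own elliptic
estimates and orientations, and a gluing argument with the gradient flow of $\Sa_L$.
Much of this is imported from \cite{as06} and \cite{as10}.

We avoid this problem altogether. Given a path $w$, we add to $L$ a steep potential
well $W_w\geq 0$ which vanishes along $w$. The {\em penalized action}
$\Sa_{L+W_w}$ has a unique minimizer, this minimizer is non-degenerate, and the
minimum is at most $\Sa_L(w)$. Hence every path $w$ determines a distinguished orbit
$x_w$ of the Hamiltonian $H-W_w$, namely the orbit of least action, which has index
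zero. Now switch the well off and count the continuation strips from $x_w$ to the
orbits of $H$, while $w$ ranges over a singular simplex. No breaking can occur at the
negative end, because there is no orbit below $x_w$. So this count is a chain map
from singular chains to the Floer complex, and it does not increase the action. On a
small simplex which descends from a critical point, the only strip that loses no
action is the stationary one. This gives the diagonal entries $\pm1$, and the theorem
follows.

The isomorphism between Floer homology and loop space homology goes back to Viterbo
\cite{vit96}, who used generating functions. Salamon and Weber \cite{sw06} derived it
from an adiabatic limit, and Oh \cite{oh97} treated a conormal bundle and the zero
section. The half-cylinder method is due to Abbondandolo and Schwarz \cite{as06}.
Other moduli spaces with a boundary condition at a fixed value of $s$ are used in
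\cite{as15,abo15,bc23}. From \cite{as06}, which is the closest earlier work together
with \cite{aps08}, we keep the idea of deducing triangularity from an action
inequality, and regularity of the stationary solution from its second order version.
The folding in Section \ref{sec:ham} is taken from \cite{aps08}, and the proof of
Lemma \ref{lem:index} is a short form of an argument of Duistermaat \cite{dui76}. Our
penalization is the Moreau--Yosida regularization of convex analysis \cite{mor65}.
Coupling families of continuation maps with singular chains is a known technique, see
Hutchings \cite{hut08}. What seems to be new is the use of the orbits $x_w$ in place
of a boundary condition.

We take for granted the foundations on which the two complexes rest: the analysis of
the Floer equation and of continuation maps on the full strip, and the cellular
description of the Morse complex. They are stated in Sections \ref{sec:lin},
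\ref{sec:floer} and \ref{sec:morse}. None of them compares the two theories.

\section{Linear preliminaries}
\label{sec:lin}

We endow $T^*\R^n$ with $\omega_0=dp\wedge dq$ and define Hamiltonian vector fields
by $\omega_0(X_h,\cdot)=-dh$. Fix linear subspaces $V_0,V_1\subset\R^n$, and set
$N^*V_i:=V_i\times V_i^\perp$ and
\[
E:=\set{\zeta\in W^{1,2}([0,1],\R^n)}{\zeta(0)\in V_0,\ \zeta(1)\in V_1}.
\]
Let $h$ be a quadratic form on $T^*\R^n$ depending smoothly on $t\in[0,1]$, and let
$G(t)$ be its flow. We call $h$ {\em non-degenerate} if $G(1)N^*V_0\cap
N^*V_1=(0)$. Its {\em Maslov index} is then
\[
\mu(h):=\mu_{RS}(G N^*V_0,N^*V_1)+\tfrac12(\dim V_0+\dim V_1-n),
\]
where $\mu_{RS}$ is the index of Robbin and Salamon \cite{rs93}. For a path
$r\mapsto G_rN^*V_0$ with regular crossings, $\mu_{RS}$ is the sum of the signatures
of the crossing forms $\omega_0(G_r\xi,\partial_rG_r\xi)$, where crossings at the
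end-points have weight $1/2$.

If $\partial_{pp}h>0$, then $h$ is dual to a quadratic Lagrangian $\ell$. The action
$\Sa_\ell(\zeta)=\int_0^1\ell(t,\zeta,\zeta')\,dt$ is a quadratic form on $E$, and
its kernel consists of the projections of the orbits of $h$ from $N^*V_0$ to $N^*V_1$.
We call $h$ {\em positive} if $\partial_{pp}h>0$ and $\Sa_\ell$ is positive definite.
The corresponding Lagrangians form a convex set, so the positive $h$'s form a
contractible set.

\begin{lem}
\label{lem:index}
If $h$ is non-degenerate and $\partial_{pp}h>0$, then $\mu(h)$ is the Morse index of
$\Sa_\ell$.
\end{lem}

\begin{proof}
On the connected set of positive Hamiltonians $\mu$ is constant. For
$h=\frac12(|p|^2-|q|^2)$ the only crossing is at $t=0$. Its form is $|p|^2-|q|^2$ on
$(V_0\cap V_1)\times(V_0+V_1)^\perp$, which has signature $n-\dim V_0-\dim V_1$. So
$\mu$ vanishes on positive Hamiltonians.

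In general, $h_\kappa:=h-\frac\kappa2|q|^2$ is dual to
$\ell_\kappa:=\ell+\frac\kappa2|q|^2$, and it is positive for some large
$\kappa=\kappa_0$. By the homotopy property, $\mu(h_{\kappa_0})-\mu(h)$ is the index
of the path $\kappa\mapsto G_\kappa(1)N^*V_0$, $0\le\kappa\le\kappa_0$. If
$\xi=(\zeta,p)=G_\kappa(t)\xi_0$, then
$\frac{d}{dt}\omega_0(\xi,\partial_\kappa\xi)=-|\zeta|^2$. So the crossing forms of
this path equal $-\|\zeta\|_{L^2}^2$ and are negative definite. Therefore
$\mu(h)=\sum_{\kappa>0}\dim\ker\Sa_{\ell_\kappa}$, which is the number of negative
eigenvalues of $\Sa_\ell$ with respect to the $L^2$ product.
\end{proof}

A time-dependent symplectic change of frame which preserves the vertical space
$(0)\times(\R^n)^*$ has the form $(q,p)\mapsto(\alpha q,\alpha^{-T}(p+b q))$, with
$b(t)$ symmetric. It maps $N^*V_i$ to a conormal space at time $i$ exactly when
$b(i)$ vanishes on $V_i\times V_i$. If this holds for $i=0,1$, the effect on $\ell$
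is a linear change of variables and the addition of
$\frac{d}{dt}\frac12\langle b\zeta,\zeta\rangle$, whose integral vanishes on $E$. So
such changes of frame preserve positivity and the Morse index.

Let $h^-,h^+$ be non-degenerate. Consider the linear Cauchy--Riemann operators $D$ on
$\R\times[0,1]$, with boundary conditions $N^*V_0$ and $N^*V_1$, which are asymptotic
to $\partial_s+J(\partial_t-X_{h^\pm})$ for $s\to\pm\infty$. They are Fredholm of
index $\mu(h^-)-\mu(h^+)$ \cite[Theorem 7.42]{rs95}. They form a contractible space,
so they have a common orientation line $o(h^-,h^+)$, which varies continuously with
$h^\pm$. The line $o(h,h)$ is canonically trivial, and gluing gives associative
isomorphisms $o(h,h')\otimes o(h',h'')\cong o(h,h'')$ \cite{fh93}. Set
$o(h):=o(h,h')$ with $h'$ positive. Since the positive Hamiltonians form a
contractible set, $o(h)$ does not depend on $h'$, and
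\begin{equation}
\label{eq:or}
\det D\otimes o(h^+)\cong o(h^-),\qquad
o(h)\mbox{ is canonically oriented when $h$ is positive.}
\end{equation}
Both statements are natural under the above changes of frame, because these preserve
positivity. This includes changes which depend on $s$, since they can be deformed to
$s$-independent ones.

\section{Hamiltonian and Lagrangian systems with conormal boundary conditions}
\label{sec:ham}

Let $\theta=p\,dq$ be the Liouville form of $T^*M$ and let $\omega=d\theta$. A smooth
Lagrangian is {\em electro-magnetic} if it has the form
\[
L(t,q,v)=\tfrac12\langle A(t,q)v,v\rangle+\langle\alpha(t,q),v\rangle-V(t,q),
\]
with $A$ symmetric and positive. Its action $\Sa_L(\gamma)=\int_0^1
L(t,\gamma,\gamma')\,dt$ is smooth on the Hilbert manifold $\PP$ of $W^{1,2}$ paths
with $(\gamma(0),\gamma(1))\in Q$. Let $H$ be the dual Hamiltonian and let
$\A_H(x)=\int x^*(\theta-H\,dt)$. The Legendre transform is a bijection between the
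set $\mathscr S^Q(L)$ of critical points of $\Sa_L$ on $\PP$ and the set $\mathscr
S^Q(H)$ of orbits with $(x(0),-x(1))\in N^*Q$. It preserves the action and the
nullity. We assume that
\begin{enumerate}
\item[(L0)] every critical point of $\Sa_L$ on $\PP$ is non-degenerate.
\end{enumerate}

\paragraph{Reduction to local boundary conditions.}
Fold each path $x$ in $T^*M$ into the path $(x(t/2),-x(1-t/2))$ in $T^*M^2$, which
goes from $N^*Q$ to the conormal bundle of the diagonal $\Delta$. Replace $L$ by the
electro-magnetic Lagrangian
\[
\tfrac12L(t/2,q_1,2v_1)+\tfrac12L(1-t/2,q_2,-2v_2),
\]
whose dual is $\frac12H(t/2,x_1)+\frac12H(1-t/2,-x_2)$. This identifies the path
spaces $\PP$ and preserves both actions. The Maslov index $\mu^Q$ of \cite{aps08} is
by definition the index of the folded orbit. Likewise,
\[
u\mapsto\bigl(u(s/2,t/2),-u(s/2,1-t/2)\bigr)
\]
identifies the Floer strips for $J$ with $(u(s,0),-u(s,1))\in N^*Q$ with the Floer
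strips of the folded problem for $J_{t/2}\oplus(-\mathscr C_*J_{1-t/2})$, where
$\mathscr C(x)=-x$. So the two complexes of $(M,Q)$ are those of
$(M^2,Q\times\Delta)$. {\em From now on we may and do assume that $Q=Q_0\times Q_1$},
with $Q_0,Q_1$ closed submanifolds of $M$, and we set $n=\dim M$.

\paragraph{Charts and indices.}
Fix a smooth family of metrics $g_t$ on $M$ such that $Q_i$ is totally geodesic for
$g_i$, $i=0,1$. Along a smooth path in $\PP$, an orthonormal frame and the exponential
maps of $g_t$ give embeddings $\varphi_t$ of a ball of fixed small radius $r$ in
$\R^n$, such that $\varphi_i^{-1}(Q_i)$ is the intersection of the ball with a
subspace $V_i$. We obtain a chart of $\PP$ with domain $\set{\zeta\in
E}{\|\zeta\|_\infty<r}$, in which $L$ is still electro-magnetic. The word {\em chart}
will always refer to one of these.

A symplectic trivialization of $TT^*M$ along a path or a strip is {\em admissible} if
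it preserves the vertical spaces and maps $TN^*Q_i$ to a fixed conormal space $N^*V_i$
at $t=i$. The Levi-Civita connections of the metrics $g_t$ provide such
trivializations. Along a non-degenerate orbit $x$ the linearized flow then comes from
a quadratic Hamiltonian $h$, and we set $\mu^Q(x):=\mu(h)$ and $o_x:=o(h)$. If $x$
corresponds to the critical point $\gamma$, then in the trivialization induced by a
chart $h$ is dual to the second variation $\Sa_\ell=\frac12d^2\Sa_L(\gamma)$. By
Section \ref{sec:lin}, in every admissible trivialization
\begin{equation}
\label{eq:index}
\mu^Q(x)=i^Q(\gamma),
\end{equation}
where $i^Q$ denotes the Morse index.

\section{The Floer complex}
\label{sec:floer}

The Floer complex is defined for the Hamiltonians which satisfy, for some constants
$c_0>0$ and $c_1,c_2\ge0$:
\begin{enumerate}
\item[(H0)] all orbits in $\mathscr S^Q(H)$ are non-degenerate;
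\item[(H1)] $\langle p,\partial_pH\rangle-H\geq c_0|p|^2-c_1$;
\item[(H2)] $|\nabla_qH|\leq c_2(1+|p|^2)$ and $|\nabla_pH|\leq c_2(1+|p|)$.
\end{enumerate}
These conditions hold for the dual of our Lagrangian $L$. Fix a time-dependent almost
complex structure $J$ such that $\omega(J\cdot,\cdot)$ is a metric, and which is
$C^0$-close enough to the one induced by a metric on $M$. For a smooth family of
Hamiltonians $K_s$ which does not depend on $s$ outside $[0,1]$, the Floer equation on
$\R\times[0,1]$ is
\begin{equation}
\label{eq:floer}
\partial_su+J(t,u)\bigl(\partial_tu-X_{K_s}(t,u)\bigr)=0,\qquad
u(s,0)\in N^*Q_0,\quad u(s,1)\in N^*Q_1.
\end{equation}
The energy of $u$ is $\mathscr E(u):=\iint|\partial_su|^2\,ds\,dt$. Since $\theta$
vanishes on conormal bundles,
\begin{equation}
\label{eq:decay}
\frac{d}{ds}\A_{K_s}(u(s,\cdot))=-\int_0^1|\partial_su|^2\,dt
-\int_0^1(\partial_sK_s)(t,u)\,dt.
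\end{equation}
By (\ref{eq:or}), the linearized operator $D_u$ of a solution going from $x^-$ to $x^+$
comes with an isomorphism $\det D_u\otimes o_{x^+}\cong o_{x^-}$, which is continuous
in $u$ and compatible with gluing. So a choice of orientation of each line $o_x$ gives
coherent orientations.

We assume that $J$ is regular for $K_s\equiv H$. The Floer complex $F_*=F^Q_*(H)$ is
freely generated by $\mathscr S^Q(H)$ and graded by $\mu^Q$. Its boundary counts with
signs the non-stationary solutions for $K_s\equiv H$ which are rigid modulo
translation. It strictly decreases the action.

\begin{rem}
We have spelled out the orientation convention given by vertical preserving
trivializations. Over the integers a convention must be specified: for periodic orbits,
the one which is standard on general symplectic manifolds leads to homology with local
coefficients, and has to be twisted, see \cite{as14}.
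\end{rem}

We shall use the following two facts, which underlie the definition of the Floer
complex, of its continuation maps, and of the homotopies between them.

\begin{enumerate}
\item[(F1)] {\em A priori bounds.} Assume that the $K_s$ satisfy (H1) and (H2) with
constants independent of $s$. The solutions with $\mathscr E(u)\le c$ and
$|\A_{K_s}(u(s,\cdot))|\le c$ for all $s$ take values in a compact set which depends
only on $J$, on $c$ and on these constants. See \cite[Lemma 1.12 and Theorem
1.14]{as06}, and \cite[Section 6]{as10} for conormal conditions. The Hamiltonian enters
these estimates only through (H1) and (H2), so its dependence on $s$ plays no role.
Exactness excludes bubbling, so all derivatives of $u$ are bounded too, uniformly over
compact families of data.

\item[(F2)] {\em Breaking and gluing.} Let $K_{z,s}$ depend smoothly on a point $z$ of
a compact manifold with corners $Z$, and let it equal $H$ for $s\ge1$. Let $x_z$ be a
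smooth family of non-degenerate orbits of $K_{z,0}$. The pairs $(z,u)$ with $u$ going
from $x_z$ to $x\in\mathscr S^Q(H)$ are the zeros of a Fredholm section of index $\dim
Z+\mu^Q(x_z)-\mu^Q(x)$. Consider a sequence of such pairs which satisfies the bounds of
(F1), and for which the convergence at $s=-\infty$ is uniform. Then a subsequence
converges to such a pair followed by a finite, possibly empty, chain of Floer
trajectories of $H$. Under transversality, a once broken configuration with rigid
components is the limit of exactly one end of the corresponding one-dimensional space,
compatibly with the orientations. See \cite{sal99,sei08}.
\end{enumerate}

\section{The Morse complex}
\label{sec:morse}

Write $\Sa=\Sa_L$. We fix a complete metric on $\PP$ for which $\Sa$ satisfies the
Palais--Smale condition and its negative gradient flow is Morse--Smale, and we orient
the unstable manifolds. The Morse complex $M_*=M_*^Q(\Sa_L)$ is freely generated by
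$\mathscr S^Q(L)$ and graded by $i^Q$, and its boundary counts flow lines with signs.

Each sublevel of $\Sa$ contains finitely many critical points. Let $a_0<a_1<\dots$ be
the critical values, followed by $+\infty$ if there are finitely many. Set
\[
U_j:=\set{w\in\PP}{\Sa(w)<a_{j+1}},\qquad U_{-1}=\emptyset.
\]
Let $M^j_*\subset M_*$ and $F^j_*\subset F_*$ be the subcomplexes spanned by the
generators of action at most $a_j$.

A map $\sigma$ from a manifold with corners to $\PP$ is called {\em smooth} if
$(z,t)\mapsto\sigma(z)(t)$ is smooth. For an open set $U\subset\PP$, let $C_*(U)$ be
the complex generated by the smooth singular simplices in $U$. It computes the singular
homology of $U$. Indeed, this is true for a convex open subset of a chart, which
contracts linearly to a smooth path. Both theories have Mayer--Vietoris sequences and
commute with directed unions. So the claim extends first to all open subsets of a chart,
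and then to all open sets.

We recall the cellular description of $M_*$ from \cite[Theorems 2.8 and 2.11]{am06},
applied to the sublevels $U_j$. Choose suitable, arbitrarily small, open neighborhoods
of the critical points. Let $Y^j_k\subset U_j$ be the union of the forward orbits of the
neighborhoods of the critical points in $U_j$ of index at most $k$. Then
\[
H_l(Y^j_k,Y^j_{k-1})=0\quad\mbox{for }l\neq k,\qquad H_k(Y^j_k,Y^j_{k-1})=M^j_k.
\]
Here $\gamma$ corresponds to an oriented disc around $\gamma$ in its unstable manifold,
and the connecting homomorphisms form the Morse boundary. In particular
$H_k(Y^j_{k-1})=0$, so the map $H_k(Y^j_k)\to M^j_k$ is injective.

Let $\gamma$ have action $a_j$ and index $k$. Every other point of its unstable manifold
flows to a critical point of smaller action and smaller index. So we can take a disc
$D_\gamma$ as above whose boundary lies in $Y^{j-1}_{k-1}$.

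\begin{lem}
\label{lem:iota}
There is a chain map $\iota:M_*\to C_*(\PP)$ such that, for $\gamma$ of action $a_j$ and
index $k$, the chain $\iota\gamma$ lies in $Y^j_k$ and represents $[D_\gamma]\in
H_k(Y^j_k,Y^{j-1}_{k-1})$. It is unique up to a chain homotopy which maps $M^j_*$ into
$C_*(U_j)$ for every $j$.
\end{lem}

\begin{proof}
We argue by induction on $k$. Let $d$ be a smooth chain representing $[D_\gamma]$. Then
$\partial d-\iota\partial\gamma$ is a cycle in $Y^{j-1}_{k-1}$, and its image in
$M^{j-1}_{k-1}\subset M^j_{k-1}$ is $\partial\gamma-\partial\gamma=0$. So it equals
$\partial d'$ for some $d'\in C_k(Y^{j-1}_{k-1})$, and we set $\iota\gamma:=d-d'$.

Let $\iota'$ be another such map, and assume that a homotopy $P$, mapping $M^j_l$ into
$C_{l+1}(Y^j_l)$, has been built in degrees $l<k$. Then
$\iota\gamma-\iota'\gamma-P\partial\gamma$ is a cycle in $Y^j_k$ with zero image in
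$M^j_k$. So it bounds a chain $P\gamma$ in $Y^j_k$. The choice of neighborhoods is
immaterial, because a map $\iota$ built from smaller ones also serves for larger ones.
\end{proof}

\section{Penalization and continuation}
\label{sec:pen}

Let $\rho$ be a smooth function on $M\times M$ which is positive off the diagonal, and
vanishes on the diagonal with non-degenerate normal Hessian. For instance,
$\rho(q,q')=|q-q'|^2$ for an embedding of $M$ in a Euclidean space.

\begin{lem}
\label{lem:pen}
For every $a\in\R$ there is $\lambda(a)>0$ with the following property. If $\Sa(w)\le a$
and $\lambda\geq\lambda(a)$, then the functional
\[
\Sa_{w,\lambda}(q):=\Sa(q)+\lambda\int_0^1\rho(q(t),w(t))\,dt
\]
has a unique global minimizer on $\PP$. This minimizer is non-degenerate and depends
smoothly on $(w,\lambda)$. If $w$ is a critical point of $\Sa$, then the minimizer is
$w$.
\end{lem}

\begin{proof}
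Minimizers exist by the direct method, and they belong to the set
$\Sigma:=\{\Sa_{w,\lambda}\le\Sa(w)\}$, which contains $w$. For $q\in\Sigma$ we have
\[
\Sa(q)\le a,\qquad \int_0^1\rho(q,w)\,dt\le(a-a_0)/\lambda.
\]
The paths in $\{\Sa\le a\}$ have derivatives bounded in $L^2$, so they are
equicontinuous. Hence finitely many charts suffice to have every $w\in\{\Sa\le a\}$
satisfy $\|w\|_\infty<r/2$ in one of them. Moreover, there is $R$ such that, given
$0<\delta<r/4$, for all large $\lambda$ the set $\Sigma$ is contained in the open convex
subset
\[
\mathscr O:=\set{\zeta\in E}{\|\zeta-w\|_\infty<\delta,\ \|\zeta'\|_2<R}
\]
of this chart. Here and below, all constants and thresholds are uniform in
$w\in\{\Sa\le a\}$.

Since $L$ is electro-magnetic, there are $c,C,C'>0$ such that for $\zeta\in\mathscr O$
and $\xi\in E$,
\[
d^2\Sa(\zeta)[\xi,\xi]\geq2c\|\xi'\|_2^2-C\int_0^1(1+|\zeta'|^2)|\xi|^2\,dt
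\geq c\|\xi'\|_2^2-C'\|\xi\|_2^2.
\]
In the last step we have used $\|\zeta'\|_2<R$ and
$\|\xi\|^2_\infty\le\|\xi\|_2^2+2\|\xi\|_2\|\xi'\|_2$. If $\delta$ is small, the Hessian
of $\rho(\cdot,w(t))$ in the chart is at least $c'I$ on the $\delta$-ball around $w(t)$,
for some $c'>0$. Thus on $\mathscr O$
\[
d^2\Sa_{w,\lambda}(\zeta)[\xi,\xi]\geq c\|\xi'\|_2^2+(c'\lambda-C')\|\xi\|_2^2.
\]
For $\lambda>C'/c'$ the functional is strictly convex on $\mathscr O$. So it has exactly
one critical point there, which is non-degenerate and is the unique global minimizer. The
implicit function theorem gives the smooth dependence. If $w$ is critical for $\Sa$, it
is a critical point of $\Sa_{w,\lambda}$ in $\mathscr O$, so it is the minimizer.
\end{proof}

We may take $\lambda(\cdot)$ non-decreasing, and we fix a smooth function
$\Lambda\geq\lambda(\cdot)$ on $\R$. For a smooth path $w\in\PP$ set
\[
W_w(t,q):=\Lambda(\Sa(w))\,\rho(q,w(t))\geq0,\qquad H_w:=H-W_w.
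\]
The Hamiltonian $H_w$ is dual to the electro-magnetic Lagrangian $L+W_w$. Let $x_w$ be
its orbit corresponding to the minimizer of Lemma \ref{lem:pen}. Then:
\begin{enumerate}
\item[(P1)] $\A_{H_w}(x_w)\le\Sa(w)$, and every other orbit in $\mathscr S^Q(H_w)$ has
larger action than $x_w$.
\item[(P2)] The linearized Hamiltonian along $x_w$ is positive. So $x_w$ is
non-degenerate, $\mu^Q(x_w)=0$, and $o_{x_w}$ has a canonical orientation, which depends
continuously on $w$.
\item[(P3)] If $\gamma\in\mathscr S^Q(L)$, then $x_\gamma$ is the orbit of $H$
corresponding to $\gamma$.
\end{enumerate}

Fix a smooth non-increasing function $\beta$ with $\beta(s)=1$ for $s\le0$ and
$\beta(s)=0$ for $s\geq1$. A {\em family} consists of a compact oriented manifold with
corners $Z$, a smooth map $\sigma:Z\to\PP$, and a smooth function $f=f_z(s,t,x)$ with
compact support in $Z\times\,]0,1[\,\times[0,1]\times T^*M$. For us $Z$ is always a
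simplex or a prism, and $f$ serves only to achieve transversality. Set
\[
K_{z,s}:=H-\beta(s)W_{\sigma(z)}+f_z(s,\cdot,\cdot),\qquad e(z):=\max|\partial_sf_z|.
\]
These Hamiltonians satisfy (H1) and (H2) uniformly. For $x\in\mathscr S^Q(H)$, let
$\MM(Z,x)$ be the space of pairs $(z,u)$ such that $u$ solves (\ref{eq:floer}) for
$K_{z,s}$ and goes from $x_{\sigma(z)}$ to $x$. Since $\beta'W_{\sigma(z)}\le0$,
(\ref{eq:decay}) and (P1) yield the basic estimate
\begin{equation}
\label{eq:energy}
\A_H(x)+\mathscr E(u)\le\Sa(\sigma(z))+e(z),\qquad\forall(z,u)\in\MM(Z,x).
\end{equation}
In the same way, $a_0-e(z)\le\A_{K_{z,s}}(u(s,\cdot))\le\Sa(\sigma(z))+e(z)$ for every
$s$. So (F1) applies.

\begin{lem}
\label{lem:comp}
Every sequence in $\MM(Z,x)$ has a subsequence which converges to an element of some
$\MM(Z,x')$, followed by a possibly empty chain of Floer trajectories of $H$ from $x'$ to
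$x$.
\end{lem}

\begin{proof}
Let $(z_\nu,u_\nu)$ be the sequence. We may assume that $z_\nu\to z$, and we set
$w=\sigma(z)$. By (F2), it is enough to show that $u_\nu(s,\cdot)$ tends to
$x_{\sigma(z_\nu)}$ for $s\to-\infty$ uniformly in $\nu$. If not, there are
$s_\nu\to-\infty$ such that a subsequence of $u_\nu(\cdot+s_\nu,\cdot)$ converges in
$C^\infty_{\mathrm{loc}}$ to a solution $v$ of the Floer equation of $H_w$ with
$v(0,\cdot)\neq x_w$. This solution is bounded, has finite energy, and satisfies
$\A_{H_w}(v(s,\cdot))\le\A_{H_w}(x_w)$ for all $s$. Along some sequence $s\to+\infty$, the
paths $v(s,\cdot)$ converge to an orbit of $H_w$, whose action is at least
$\A_{H_w}(x_w)$ by (P1). As the action is non-increasing along $v$, it is constant and
equal to $\A_{H_w}(x_w)$. Hence $v$ is stationary, and $v\equiv x_w$ by (P1). This is a
contradiction.
\end{proof}

Call a family {\em regular} if the spaces $\MM(Z',x)$ are cut out transversely, for all
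$x$ and all faces $Z'$ of $Z$, including $Z$ itself. A family which is regular over
$\partial Z$ can be made regular by an arbitrarily small change of $f$ which vanishes over
$\partial Z$. This is the usual Sard--Smale argument \cite{fhs95}. By (F1), the solutions
for all nearby $f$ stay in a fixed compact set, on which $f$ can be varied freely when $z$
is an interior point and $0<s<1$. So an element of the cokernel of the universal
linearized operator vanishes for $0<s<1$, and then everywhere by unique continuation.

For a regular family, (P2) shows that $\MM(Z,x)$ has dimension $\dim Z-\mu^Q(x)$ and is
oriented by the orientations of $Z$ and $o_x$. By Lemma \ref{lem:comp} it is finite when
its dimension is zero. We define
\[
N(Z):=\sum_{\mu^Q(x)=\dim Z}\#\MM(Z,x)\,x\ \in F_{\dim Z},
\]
where $\#$ is the signed count. The sum is finite by (\ref{eq:energy}). When $\MM(Z,x)$ is
one-dimensional, Lemma \ref{lem:comp} and (F2) compactify it. Its boundary then consists
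of the solutions over the facets of $Z$ and of the once broken configurations. Therefore,
after including in $N(Z)$ the usual sign depending only on $\dim Z$,
\begin{equation}
\label{eq:stokes}
\partial N(Z)=N(\partial Z).
\end{equation}
Nothing changes if $\rho$, $\Lambda$ and $\beta$ are allowed to depend smoothly on $z$.

\begin{prop}
\label{prop:psi}
These counts define a chain map $\Psi:C_*(\PP)\to F_*$ with $\Psi(C_*(U_j))\subset F_*^j$
for every $j$. Up to a chain homotopy with the same property, $\Psi$ does not depend on
$\rho$, $\Lambda$, $\beta$ or the perturbations.
\end{prop}

\begin{proof}
By induction on $k$, we choose for each smooth simplex $\sigma:\Delta^k\to\PP$ a
perturbation $f^\sigma$ which makes the family regular, restricts on the faces to the
perturbations already chosen, and satisfies
\begin{equation}
\label{eq:small}
\Sa(\sigma(z))+e(z)<a_{j+1}\quad\forall z\in\Delta^k,\qquad
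\mbox{whenever }\sigma(\Delta^k)\subset U_j.
\end{equation}
To do so, extend the perturbations of the faces smoothly to $\Delta^k$. Inequality
(\ref{eq:small}) holds on $\partial\Delta^k$ by induction. So it holds everywhere once the
extension is cut off outside a small neighborhood of $\partial\Delta^k$. A further small
change gives regularity. Let $\Psi\sigma:=N(\Delta^k)$ be the count for this family. By
(\ref{eq:stokes}), $\Psi$ is a chain map. By (\ref{eq:energy}) and (\ref{eq:small}), it
maps $C_*(U_j)$ into $F_*^j$.

Any two triples $(\rho,\Lambda,\beta)$ are joined by a smooth path of such triples: first
increase $\Lambda$, then interpolate $\rho$ and $\beta$ linearly, and finally decrease
$\Lambda$. This is possible because the constants in the proof of Lemma \ref{lem:pen} are
uniform along a segment of functions $\rho$. Now run the same induction on the prisms
$[0,1]\times\Delta^k$, with the two given systems of perturbations at the two ends. By
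(\ref{eq:stokes}) and (\ref{eq:small}), the map $\sigma\mapsto N([0,1]\times\Delta^k)$ is
the required homotopy.
\end{proof}

\section{The isomorphism between the Morse and the Floer complex}

We can now prove the main theorem of \cite{aps08}. In the statement, $Q$ is again an
arbitrary closed submanifold of $M\times M$. The structure $J$, the metric on $\PP$ and the
orientations, which define the two complexes, are fixed and are not perturbed.

\begin{thm}
\label{thm:main}
Let $L$ be an electro-magnetic Lagrangian which satisfies {\rm(L0)}, and let $H$ be its
Fenchel dual. There exists an isomorphism of chain complexes
\[
\Theta:M_*^Q(\Sa_L)\to F_*^Q(H),\qquad
\Theta\gamma=\sum_{\mu^Q(x)=i^Q(\gamma)}n_\Theta(\gamma,x)\,x,
\]
such that $n_\Theta(\gamma,x)=\pm1$ when $x$ is the orbit corresponding to $\gamma$, and
$n_\Theta(\gamma,x)=0$ for every other $x$ with $\A_H(x)\geq\Sa_L(\gamma)$. In particular,
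$\Theta$ preserves the action filtrations. It is uniquely determined up to chain homotopy,
in the sense that different auxiliary choices in its construction give maps which are
homotopic through a filtration preserving homotopy.
\end{thm}

\begin{proof}
By Section \ref{sec:ham}, we may assume that $Q=Q_0\times Q_1$. Set
$\Theta:=\Psi\circ\iota$. By Lemma \ref{lem:iota} and Proposition \ref{prop:psi}, this is a
chain map which sends $M^j_*$ into $F^j_*$, and it has the stated uniqueness property. Let
$\gamma$ be a critical point of action $a_j$ and index $k$. We shall prove that
\begin{equation}
\label{eq:diag}
\Theta\gamma\equiv\pm x_\gamma\pmod{F_*^{j-1}}.
\end{equation}
This is the assertion about the coefficients. It also shows that $\Theta$ induces
isomorphisms $M^j_*/M^{j-1}_*\to F^j_*/F^{j-1}_*$. So $\Theta$ maps $M^j_*$ isomorphically
onto $F^j_*$, by induction on $j$, and hence it is an isomorphism.

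In a chart centered at $\gamma$, choose a $k$-dimensional subspace of $E$ which consists of
smooth paths and on which $d^2\Sa(\gamma)$ is negative definite. Let $\sigma$ be a small
affine $k$-simplex spanning this subspace, whose barycenter $z_0$ is mapped to $\gamma$.
Then
\begin{equation}
\label{eq:max}
\Sa(\sigma(z))<a_j\quad\forall z\neq z_0.
\end{equation}
Both $\sigma$ and $D_\gamma$ are $k$-discs in $U_{j-1}\cup\{\gamma\}$ which are tangent at
$\gamma$ to maximal negative subspaces of $d^2\Sa(\gamma)$. By the Morse lemma \cite{pal63}
and excision, each of them generates $H_k(U_{j-1}\cup\{\gamma\},U_{j-1})\cong\mathbb Z$.
Thus $[\iota\gamma]=\pm[\sigma]$ in $H_k(U_j,U_{j-1})$. The boundary operator of
$F^j_*/F^{j-1}_*$ is zero, so
\[
\Theta\gamma\equiv\pm\Psi\sigma\pmod{F_*^{j-1}}.
\]
We first count the strips over $\sigma$ without any perturbation.

\begin{lem}
\label{lem:local}
Consider the family $(\Delta^k,\sigma,f=0)$, and let $\A_H(x)=a_j$. If $x\neq x_\gamma$,
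then $\MM(\Delta^k,x)$ is empty. The space $\MM(\Delta^k,x_\gamma)$ consists of a single
point, which is cut out transversely.
\end{lem}

\begin{proof}
If $(z,u)\in\MM(\Delta^k,x)$, then (\ref{eq:energy}) and (\ref{eq:max}) force $z=z_0$ and
$\mathscr E(u)=0$. So $u\equiv x_\gamma$. Conversely, this pair is a solution, because
$dW_\gamma$ vanishes along $\gamma$.

By (\ref{eq:index}), the linearization at this solution has index $k-\mu^Q(x_\gamma)=0$, so
it suffices to prove that it is injective. We work in the chart. Let $h$ and $\ell$ be the
dual quadratic forms which describe the linearized systems along $x_\gamma$ and $\gamma$.
Let $(\dot z,\xi)$ be in the kernel, and set $\eta:=d\sigma(z_0)[\dot z]\in E$. To second
order, $W_{\sigma(z)}$ equals $\frac12|q-\eta(t)|_t^2$, for some time-dependent Euclidean
norm $|\cdot|_t$. So $\xi$ solves the Floer equation of the Hamiltonians
\[
\kappa_s:=h-\tfrac12\beta(s)|q-\eta(t)|_t^2.
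\]
It converges exponentially to $0$ for $s\to+\infty$, and to an orbit $\xi^-$ of $\kappa_0$
with boundary values in $N^*V_0$ and $N^*V_1$ for $s\to-\infty$. By Legendre duality,
$\A_{\kappa_0}(\xi^-)$ is a critical value of
\[
E\ni\zeta\mapsto\Sa_\ell(\zeta)+\tfrac12\int_0^1|\zeta-\eta|_t^2\,dt.
\]
This functional is strictly convex by (P2). So its only critical value is its minimum,
which is at most the value $\Sa_\ell(\eta)$ taken at $\zeta=\eta$. Now (\ref{eq:decay})
gives
\[
0\le\mathscr E(\xi)\le\A_{\kappa_0}(\xi^-)-\A_h(0)\le\Sa_\ell(\eta)
=\tfrac12d^2\Sa(\gamma)[\eta,\eta].
\]
The right-hand side is negative unless $\dot z=0$. Hence $\dot z=0$ and $\mathscr
E(\xi)=0$. So $\xi$ does not depend on $s$, and $\xi=0$.
\end{proof}

It remains to check that the perturbation $f^\sigma$ does not change these counts. Let $x$
have action $a_j$ and index $k$. Consider the family over $[0,1]\times\Delta^k$ given by
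the paths $\sigma(z)$ and the perturbations $\tau f^\sigma_z$, $\tau\in[0,1]$. By
(\ref{eq:small}), the right-hand side of (\ref{eq:energy}) is smaller than $a_{j+1}$
everywhere. So no orbit $x'$ with $\A_H(x')>a_j$ is reached, and $\MM([0,1]\times\Delta^k,x)$
is compact by Lemma \ref{lem:comp}. The faces of $\sigma$ lie in $U_{j-1}$, so over
$[0,1]\times\partial\Delta^k$ the right-hand side of (\ref{eq:energy}) is smaller than
$a_j$, and there are no solutions. At $\tau=0$ and $\tau=1$ the space is cut out
transversely. After a small perturbation in the interior, which preserves these strict
inequalities, it is a compact oriented cobordism between its two ends. By Lemma
\ref{lem:local}, the coefficient of $x$ in $\Psi\sigma$ is therefore $\pm1$ if $x=x_\gamma$,
and $0$ otherwise. This proves (\ref{eq:diag}).
\end{proof}

\begin{cor}
For every Hamiltonian which satisfies {\rm(H0)}, {\rm(H1)} and {\rm(H2)}, the homology of
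$F^Q_*(H)$ is isomorphic to the singular homology of the space of continuous paths
$\gamma:[0,1]\to M$ with $(\gamma(0),\gamma(1))\in Q$.
\end{cor}

\begin{proof}
Continuation maps show that Floer homology is the same for all such Hamiltonians
\cite{as06}. So we may take $H$ dual to $L=\frac12|v|^2-V(t,q)$, where a generic potential
$V$ ensures (L0). By Theorem \ref{thm:main}, the Floer homology is then the Morse homology
of $\Sa_L$, which is the singular homology of $\PP$ \cite{am06}. Finally, the inclusion of
$\PP$ into the space of continuous paths with end-points in $Q$ is a homotopy equivalence.
\end{proof}

\end{document}
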